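\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{^{\mathsf T}}

\title{$[3]^4$, $[6]^3$ and a 31-element poset\\ are not sphere orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Using inversions of Minkowski space, we exhibit a 31-element
poset that is not a sphere order in any dimension, halving the size of
Meyer's example, and we prove his conjecture that $[3]^4$ is not a
sphere order.  A second argument shows that the 3-dimensional poset
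$[6]^3$ is not a sphere order.  Together with known embeddings, this
decides which powers of chains are sphere orders, with the single
exception of $[5]^3$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $[n]$ denote the chain $0<1<\cdots<n-1$, and give $[n]^k$ the
coordinatewise order, so that $[2]^k$ is the Boolean lattice
$\mathcal{B}_k$.  In any partially ordered set (poset) we write
$x\prec y$ for the strict order and $x\parallel y$ for
incomparability.

A finite poset is a \textsl{sphere order} if it is isomorphic to a
family of closed balls in some Euclidean space, ordered by inclusion.
Recording the ball of radius $t$ and center $x\in\RR^{d-1}$ as the
point $X=(t,x)$ places it in Minkowski space $\MM^d$, where
$$
\langle (t,x),(s,y)\rangle_L = ts-x\cdot y
\quad\text{and}\quad
Q(X)=\langle X,X\rangle_L .
$$
The ball $X$ lies in the ball $Y$ exactly when $Y-X$ belongs to the
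cone $\mathcal{C}^+=\{(t,x)\mid t\ge\|x\|\}$.  So the sphere orders
are the finite posets $P$ that have an \textsl{embedding}
$x\mapsto X_x$ in some $\MM^d$, meaning that $x\preccurlyeq y$ iff
$X_y-X_x\in\mathcal{C}^+$~\cite{BW1989,Meyer1993}.

By a Ramsey argument that supplies no explicit example, Felsner,
Fishburn and Trotter proved that $[n]^3$ is not a sphere order for
sufficiently large $n$~\cite{FFT1999}.  In the other direction,
$[4]^3$ and $\mathcal{B}_5$ are sphere orders~\cite{EZF1998}.  The
first explicit finite example was found recently by
Meyer~\cite{Meyer2026}.  Settling a conjecture of Brightwell and
Winkler~\cite{BW1989}, he showed that $\mathcal{B}_6$ is not a sphere
order, even with its least and greatest elements removed.  The
resulting poset has 62 elements and order dimension 6.  He went on to
conjecture that neither $[3]^4$ nor $[5]^3$ is a sphere order.

Here we reduce both the size and the order dimension.  We prove the
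conjecture for $[3]^4$ by finding a 32-element subposet that is not a
sphere order, and from it we obtain an example with 31 elements
(Theorem~\ref{thm:main}).  The same method finds a 42-element example
inside $\mathcal{B}_6$ (Proposition~\ref{prop:B6}).  We then show that
$[6]^3$ is not a sphere order (Theorem~\ref{thm:grid}).  This example
has the least possible order dimension, and it shows that the threshold
in the theorem of Felsner, Fishburn and Trotter is $n=5$ or $n=6$.  We
do not settle the conjecture for $[5]^3$.

\section{Conceptual framework}\label{sec:framework}

Meyer's proof adds inequalities that are linear in the points $X_x$.
For our small examples we instead multiply inequalities among the
squared intervals
\begin{equation}\label{eq:q}
q(x,y)=|Q(X_x-X_y)|,
\end{equation}
choosing them so that every factor cancels and $1<1$ remains.

The inequalities come from inversion.  Inverting $\MM^d$ about the
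image of an element $u$ replaces $q(x,y)$ by
$q(x,y)/\bigl(q(u,x)q(u,y)\bigr)$.  It also changes the causal
relations, in a way that can be read from the poset, and in particular
it makes some incomparable pairs comparable.  Thus elementary facts
about chains and causal diamonds turn into constraints that involve
non-relations as well.  We combine these into one inequality for a
twelve-element configuration, which we call a band, and then fit four
bands together.

The argument for $[6]^3$ is independent of this one.  We assign an
angle between $0$ and $\pi/2$ to each edge of the grid, and show that
these angles must increase by a definite amount across each unit cube.
In $[6]^3$ there is not enough room for all the increases.

\section{Lorentzian geometry}\label{sec:geometry}

A vector $X$ is \textsl{timelike} if $Q(X)>0$ and \textsl{spacelike}
if $Q(X)<0$.  Write $X\ll Y$ if $Y-X$ is timelike and future-directed,
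\textit{i.e.}, lies in the interior of $\mathcal{C}^+$.

\begin{lemma}\label{lem:diamond}
If $X\ll Y\ll Z$, then $0<Q(Y-X)<Q(Z-X)$.  If also $X\ll Y'\ll Z$,
then $|Q(Y-Y')|<Q(Z-X)$.
\end{lemma}

\begin{proof}
Choose Lorentz coordinates in which $X=(-r,0)$ and $Z=(r,0)$, so that
$Q(Z-X)=4r^2$.  Every point $(t,y)$ with $X\ll(t,y)\ll Z$ satisfies
$|t|+\|y\|<r$.  Hence $Q(Y-X)\le(t+r)^2<4r^2$ for $Y=(t,y)$.  For
$Y'=(t',y')$, both $(t-t')^2$ and $\|y-y'\|^2$ lie in $[0,4r^2)$, and
$Q(Y-Y')$ is their difference.
\end{proof}

For $Q(X)\ne0$, define the \textsl{inversion} of $X$ to be
$X^*=-X/Q(X)$.  Expanding both sides shows that
\begin{equation}\label{eq:inversion}
Q(X^*-Y^*)=\frac{Q(X-Y)}{Q(X)\,Q(Y)}.
\end{equation}
To describe its effect on causal relations, for $Q(X-Y)\ne0$ let
$\eps(X,Y)$ be $0$ if $X\ll Y$, be $1$ if $X-Y$ is spacelike, and be
$2$ if $Y\ll X$.

\begin{lemma}\label{lem:inversion}
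If $Q(X)$, $Q(Y)$ and $Q(X-Y)$ are nonzero and
$$
\eps(0,X)+\eps(X,Y)+\eps(Y,0)=2,
$$
then $X^*\ll Y^*$.
\end{lemma}

\begin{proof}
The sign of $Q(X-Y)$ is $(-1)^{\eps(X,Y)}$, so $Y^*-X^*$ is timelike
by~\eqref{eq:inversion}, and only its time orientation is in question.
Since $\eps(Y,0)=2-\eps(0,Y)$, the hypothesis says that
$\eps(0,Y)=\eps(0,X)+\eps(X,Y)$.

Suppose first that $\eps(X,Y)>0$.  Inversion exchanges the future and
past cones and preserves the spacelike region, so
$\eps(0,Z^*)=2-\eps(0,Z)$.  Thus $\eps(0,Y^*)<\eps(0,X^*)$.  Moving a
point to the future cannot increase $\eps(0,\cdot)$, so $Y^*\ll X^*$
is impossible.

Now suppose that $\eps(X,Y)=0$, so that $W=Y-X$ is future-directed
timelike and $\eps(0,X)=\eps(0,Y)$.  Then $Q$ does not vanish on the
segment $Z=X+sW$, $0\le s\le1$.  If $X$ and $Y$ are timelike this
follows from convexity of the cones.  If they are spacelike it holds
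because $Z\in\mathcal{C}^+$ would imply $Y\in\mathcal{C}^+$, and
$Z\in-\mathcal{C}^+$ would imply $X\in-\mathcal{C}^+$.  Along the
segment,
$$
\frac{\mathrm{d}Z^*}{\mathrm{d}s}
=-\frac{1}{Q(Z)}\Bigl(W-\frac{2\langle Z,W\rangle_L}{Q(Z)}\,Z\Bigr).
$$
The vector in parentheses is the reflection of $W$ in $Z^\perp$.  When
$Q(Z)>0$ this reflection reverses time orientation, since it sends $Z$
to $-Z$.  When $Q(Z)<0$ it preserves time orientation, since it fixes
the timelike vectors in $Z^\perp$.  In both cases the derivative is
future-directed timelike, and integrating gives $X^*\ll Y^*$.
\end{proof}

\section{Embedding constraints for circuits}\label{sec:circuits}

Given an embedding of a finite poset $P$, multiply all the time
coordinates by a number slightly larger than $1$.  Comparable pairs
become timelike separated, while incomparable pairs remain spacelike
separated.  From now on we assume that every embedding has this
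property.  In particular, the numbers~\eqref{eq:q} are positive for
$x\ne y$.

For $x,y\in P$, let
$$
\eps(x,y)=
\begin{cases}
0&\text{if }x\preccurlyeq y;\\
1&\text{if }x\parallel y;\\
2&\text{if }y\prec x.
\end{cases}
$$
For $x\neq y$ this agrees with $\eps(X_x,X_y)$ in any embedding.  We
have
\begin{equation}\label{eq:eps}
\eps(x,y)+\eps(y,x)=2\ \text{ for }x\ne y,
\qquad
\eps(x,z)\le\eps(x,y)+\eps(y,z).
\end{equation}
Indeed, the inequality is transitivity when its right side is $0$, and
when its right side is $1$ it says that neither
$x\preccurlyeq y\parallel z$ nor $x\parallel y\preccurlyeq z$ permits
$z\prec x$.

The \textsl{weight} of a cyclic sequence $(z_1,\ldots,z_k)$ of
$k\ge2$ distinct elements is
$$
\eps(z_1,z_2)+\cdots+\eps(z_{k-1},z_k)+\eps(z_k,z_1).
$$
By~\eqref{eq:eps}, deleting a term cannot increase the weight, and so
the weight is always at least $2$.  Call the sequence a
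\textsl{circuit} if its weight is exactly $2$.  Cyclic shifts of a
circuit are circuits, and so are its subsequences of length at least
two.

\begin{lemma}\label{lem:circuits}
In any embedding of $P$, every circuit $(u,x,y,z)$ satisfies
\begin{equation}\label{eq:ptolemy}
q(x,y)\,q(u,z)<q(x,z)\,q(u,y).
\end{equation}
If $(u,x,y',z)$ is also a circuit, then
\begin{equation}\label{eq:five}
q(y,y')\,q(u,x)\,q(u,z)<q(x,z)\,q(u,y)\,q(u,y').
\end{equation}
\end{lemma}

\begin{proof}
Translate so that $X_u=0$.  Since $(u,x,y)$ and $(u,y,z)$ are
circuits, Lemma~\ref{lem:inversion} gives
$X_x^*\ll X_y^*\ll X_z^*$, and likewise with $y'$ in place of $y$.
By~\eqref{eq:inversion}, the two conclusions of
Lemma~\ref{lem:diamond} for the inverted points are
$$
\frac{q(x,y)}{q(u,x)q(u,y)}<\frac{q(x,z)}{q(u,x)q(u,z)}
\quad\text{and}\quad
\frac{q(y,y')}{q(u,y)q(u,y')}<\frac{q(x,z)}{q(u,x)q(u,z)}.
$$
Clearing denominators completes the proof.
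\end{proof}

We remark that when the circuit is a chain, \eqref{eq:ptolemy} is a
consequence of the Lorentzian Ptolemy inequality, which Rott, Xu and
Zanardini also prove by inversion~\cite[Lemma~3.11]{RXZ2026}.  We will
need it for circuits containing incomparable pairs.

\section{Bands and their products}\label{sec:bands}

A \textsl{band} in $P$ consists of twelve distinct elements
$x_i,e_i,y_i$, $i\in\ZZ/4\ZZ$, such that
\begin{equation}\label{eq:band}
(x_i,\,e,\,y_i,\,x_{i+2},\,e',\,y_{i+2})
\end{equation}
is a circuit for all $i$, all $e\in\{e_{i-1},e_i\}$ and all
$e'\in\{e_{i+1},e_{i+2}\}$.  For this it suffices that for all $i$ and
all $e\in\{e_{i-1},e_i\}$,
\begin{equation}\label{eq:criterion}
x_i\prec e\prec y_i\parallel x_{i+2}
\qquad\text{or}\qquad
x_i\prec e\parallel y_i\prec x_{i+2},
\end{equation}
since then each half of~\eqref{eq:band} contributes $1$ to the weight.

\begin{lemma}\label{lem:band}
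In any embedding of $P$, every band satisfies
$$
\prod_i q(x_i,y_{i+2})<\prod_i q(x_i,y_i).
$$
\end{lemma}

\begin{proof}
By~\eqref{eq:band}, both $(y_{i+2},x_i,e_{i-1},y_i)$ and
$(y_{i+2},x_i,e_i,y_i)$ are circuits, so~\eqref{eq:five} gives
$$
q(e_{i-1},e_i)\,q(x_i,y_{i+2})\,q(y_i,y_{i+2})
<
q(x_i,y_i)\,q(e_{i-1},y_{i+2})\,q(e_i,y_{i+2}).
$$
Also $(e_i,y_i,e_{i+1},y_{i+2})$ is a circuit, so~\eqref{eq:ptolemy}
gives
$$
q(e_{i+1},y_i)\,q(e_i,y_{i+2})<q(y_i,y_{i+2})\,q(e_i,e_{i+1}).
$$
Multiply these eight inequalities.  As the indices are taken modulo
$4$, we have $\prod_i q(e_{i+1},y_i)=\prod_i q(e_{i-1},y_{i+2})$, and
all factors cancel except those in the statement.
\end{proof}

\section{$[3]^4$ and a 31-element poset are not sphere orders}
\label{sec:main}

In $[3]^2$ let $o=(0,0)$ and $m=(1,1)$, and let
$$
C_o=\{(1,0),(0,1)\}
\quad\text{and}\quad
C_m=\{(2,1),(1,2)\}
$$
be the sets of elements covering them.  Put $C=C_o\cup C_m$ and
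$E=\{o,m\}$.  For $c\in C$, let $\bar c$ be obtained by exchanging the
two coordinates, so that $c\parallel\bar c$.  Our first example is the
32-element poset
$$
P_{32}=(C\times C)\cup(C\times E)\cup(E\times C)
\subset[3]^2\times[3]^2=[3]^4 .
$$

For the second, fix any $u\in P_{32}$ and set
$$
\eps_u(x,y)=\eps(u,x)+\eps(x,y)-\eps(u,y).
$$
By~\eqref{eq:eps}, $\eps_u$ takes nonnegative integer values and
itself satisfies~\eqref{eq:eps}.  Consequently
$$
x\preccurlyeq_u y\quad\Longleftrightarrow\quad\eps_u(x,y)=0
$$
defines a partial order on the same 32 elements, whose function $\eps$
is $\eps_u$, and whose least element is $u$.  (It is a
\textsl{rotation} of the original order in the sense of Pach, Pinsker,
Pongr\'acz and Szab\'o~\cite{PPPS2013}.)  Let $P_{31}$ be
$P_{32}\setminus\{u\}$, ordered by $\preccurlyeq_u$.

\begin{theorem}\label{thm:main}
Neither $P_{32}$ nor the 31-element poset $P_{31}$ is a sphere order
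in any dimension.  In particular, $[3]^4$ is not a sphere order.
\end{theorem}

\begin{proof}
Define a permutation $\tau$ of the 16-element set
$N=(C\times E)\cup(E\times C)$ by
$$
\tau(c,o)=(c,m),\quad \tau(c,m)=(\bar c,o),\quad
\tau(o,c)=(m,c),\quad \tau(m,c)=(o,\bar c).
$$
Notice that $\tau^2$ replaces $c$ by $\bar c$.  For each of the four
pairs $(r,s)\in E\times E$, choose $b\in C_r$ and $c\in C_s$, and let
\begin{align*}
x_0&=(b,s), & x_1&=(r,c), & x_2&=(\bar b,s), & x_3&=(r,\bar c),\\
e_0&=(b,c), & e_1&=(\bar b,c), & e_2&=(\bar b,\bar c), &
e_3&=(b,\bar c),
\end{align*}
and $y_i=\tau x_i$.  These twelve elements are distinct, and
$x_{i+2}=\tau^2x_i$.

To see that they form a band we check~\eqref{eq:criterion} for $i=0$;
the other indices follow by exchanging the two factors or moving the
bars.  Here $e$ is $(b,c)$ or $(b,\bar c)$, so $x_0\prec e$.  If
$s=o$, then
$$
e\prec y_0=(b,m)\parallel(\bar b,o)=x_2,
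$$
while if $s=m$, then
$$
e\parallel y_0=(\bar b,o)\prec(\bar b,m)=x_2.
$$

Now suppose that $P_{32}$ has an embedding.  Since
$\prod_i q(x_i,y_{i+2})=\prod_i q(y_i,x_{i+2})$,
Lemma~\ref{lem:band} says that each of the four bands satisfies
$$
\prod_i q(\tau x_i,\tau^2x_i)<\prod_i q(x_i,\tau x_i).
$$
Every element of $N$ occurs exactly once as an $x_i$ in these bands.
Multiplying therefore gives
$$
\prod_{x\in N}q(\tau x,\tau^2x)<\prod_{x\in N}q(x,\tau x).
$$
But $\tau$ is a permutation of $N$, so the two sides are equal.  Thus
$P_{32}$ has no embedding.

Finally, an embedding of $P_{31}$ would extend to one of
$(P_{32},\preccurlyeq_u)$, by placing $u$ far enough in the past.  The
terms $\eps(u,x)-\eps(u,y)$ in the definition of $\eps_u$ telescope
around any cyclic sequence, so $\preccurlyeq_u$ and $\preccurlyeq$
have the same circuits, and hence the same bands.  The same four bands
then give the same contradiction.
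\end{proof}

Bands also give a new proof of Meyer's theorem, using only 42 elements
of $\mathcal{B}_6$.

\begin{proposition}\label{prop:B6}
The 42 nonempty subsets of $\{\pm1,\pm2,\pm3\}$ that have at most four
elements and are of one of the forms
$$
\{s\},\qquad\{s,t\},\qquad\{h,-h,s\},\qquad\{h,-h,s,t\},
$$
with $|h|$, $|s|$ and $|t|$ distinct, do not form a sphere order under
inclusion.
\end{proposition}

\begin{proof}
For each $h\in\{1,2,3\}$, let $k$ and $l$ be the other two members of
$\{1,2,3\}$, and put $(s_0,s_1,s_2,s_3)=(k,l,-k,-l)$.  The two
alternatives in~\eqref{eq:criterion} show, respectively, that
\begin{align*}
x_i&=\{s_i\}, & e_i&=\{s_i,s_{i+1}\}, &
y_i&=\{s_{i-1},s_i,s_{i+1}\};\\
x_i&=\{h,-h,s_i\}, & e_i&=\{h,-h,s_i,s_{i+1}\}, & y_i&=\{-s_i\}
\end{align*}
are bands.  Given an embedding, let $\Pi_\pm$ be the product of
$q(T,\{\pm s\})$ over all twelve triples $T=\{j,-j,s\}$ in the poset.
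By Lemma~\ref{lem:band}, the three bands of the first kind give
$\Pi_-<\Pi_+$, and the three of the second kind give $\Pi_+<\Pi_-$.
\end{proof}

\section{$[6]^3$ is not a sphere order}\label{sec:grid}

In this section we detect non-relations with null vectors, as Meyer
does~\cite[\S4]{Meyer2026}.  Given an embedding, call a function
$f(x)=\langle V,X_x\rangle_L-c$ a \textsl{witness} if $c\in\RR$,
$V\in\mathcal{C}^+\setminus\{0\}$ and $Q(V)=0$.  Witnesses are
strictly increasing on the poset.  When $f(x)<0<f(y)$, define the
angle $\phi_f(x,y)\in(0,\pi/2)$ by
\begin{equation}\label{eq:angle}
\cos^2\phi_f(x,y)=\frac{-f(x)}{f(y)-f(x)},
\qquad
\sin^2\phi_f(x,y)=\frac{f(y)}{f(y)-f(x)}.
\end{equation}
We measure changes of angle with the function
$$
F(\delta)=\frac{\sin\delta}{1+\sin\delta},
$$
which is increasing and concave on $[0,\pi/2]$, being a composition of
increasing concave functions.

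\begin{lemma}\label{lem:cube}
Let the lattice of subsets of $T=\{1,2,3\}$ be embedded in $\MM^d$.
For each $i\in T$, let $f_i$ be a witness that is positive on the sets
containing $i$ and negative on the others, and put
$$
\delta_i=\phi_{f_i}(T\setminus\{i\},T)-\phi_{f_i}(\emptyset,\{i\}).
$$
Then $0<\delta_i<\pi/2$ and $F(\delta_1)+F(\delta_2)+F(\delta_3)\ge1$.
\end{lemma}

\begin{proof}
We first reduce to $2\times2$ matrices.  We may assume $d\ge3$.  The
null vectors $V_i$ of the witnesses either are all parallel or have a
timelike sum, so they lie in a 3-dimensional subspace $L$ containing a
timelike vector.  Since $Q$ is negative definite on $L^\perp$,
orthogonal projection onto $L$ preserves the relation $\ll$.  It also
preserves inner products with the $V_i$, so we may replace every $X_S$
by its projection.  Identify $L\cong\MM^3$ with the real symmetric
matrices by
$$
(t,x,y)\longmapsto\begin{pmatrix}t+x&y\\y&t-x\end{pmatrix}.
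$$
Future-directed timelike vectors become positive definite matrices,
and the inner product with the null vector
$(1,-\cos2\theta,-\sin2\theta)$ becomes $X\mapsto a\tr Xa$ for
$a=(\cos\theta,\sin\theta)$.  After a change of basis in $\RR^2$ and a
positive rescaling of each $f_i$, which does not affect the angles, we
may therefore assume that
$$
X_T-X_\emptyset=I
\quad\text{and}\quad
f_i(S)=a_i\tr X_Sa_i-c_i,\quad\text{with }\|a_i\|=1.
$$

Let $A_i=X_{\{i\}}-X_\emptyset$ and $B_i=X_T-X_{T\setminus\{i\}}$.
These matrices are positive definite, and for $i\ne j$ so is
$I-A_i-B_j=X_{T\setminus\{j\}}-X_{\{i\}}$.  Define
$$
u_i=\frac{A_ia_i}{\sqrt{a_i\tr A_ia_i}}
\quad\text{and}\quad
w_i=\frac{B_ia_i}{\sqrt{a_i\tr B_ia_i}}.
$$
By the Cauchy--Schwarz inequality, $A_i-u_iu_i\tr$ and
$B_j-w_jw_j\tr$ are positive semidefinite.  So for $i\ne j$ the
eigenvalues of $u_iu_i\tr+w_jw_j\tr$, which are also those of the Gram
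matrix of $u_i$ and $w_j$, are less than $1$.  Hence $\|u_i\|<1$,
$\|w_j\|<1$, and $(u_i\cdot w_j)^2<(1-\|u_i\|^2)(1-\|w_j\|^2)$.  In
terms of
$$
p_i=\frac{u_i}{\sqrt{1-\|u_i\|^2}}
\quad\text{and}\quad
r_i=\frac{w_i}{\sqrt{1-\|w_i\|^2}},
$$
this says that
\begin{equation}\label{eq:offdiagonal}
|p_i\cdot r_j|<1\quad\text{for }i\ne j.
\end{equation}

Next we bound $|p_i\cdot r_i|$ from below.  Drop the subscript $i$,
and write $\phi=\phi_f(\emptyset,\{i\})$ and
$\psi=\phi_f(T\setminus\{i\},T)$.  Since
$(a\cdot u)^2=f(\{i\})-f(\emptyset)$ and
$(a\cdot w)^2=f(T)-f(T\setminus\{i\})$, the
definition~\eqref{eq:angle} gives
$$
(a\cdot u)^2\cos^2\phi+(a\cdot w)^2\sin^2\psi=-f(\emptyset)+f(T)=1.
$$
So the Gram matrix $G$ of $u\cos\phi$ and $w\sin\psi$ has an
eigenvalue at least $1$.  Its other eigenvalue is less than $1$,
because its diagonal entries are.  Thus $\det(I-G)\le0$, that is,
$$
(1-\|u\|^2\cos^2\phi)(1-\|w\|^2\sin^2\psi)
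\le(u\cdot w)^2\cos^2\phi\sin^2\psi .
$$
Dividing by $(1-\|u\|^2)(1-\|w\|^2)$ turns this into
$$
(1+\|p\|^2\sin^2\phi)(1+\|r\|^2\cos^2\psi)
\le(p\cdot r)^2\cos^2\phi\sin^2\psi .
$$
By Cauchy--Schwarz the left side is at least
$(1+|p\cdot r|\sin\phi\cos\psi)^2$.  Taking square roots and
rearranging gives $|p\cdot r|\sin(\psi-\phi)\ge1$, or
\begin{equation}\label{eq:diagonal}
|p_i\cdot r_i|\sin\delta_i\ge1.
\end{equation}
As $|\delta_i|<\pi/2$, this shows in particular that $\delta_i>0$.

Finally, three vectors in $\RR^2$ are linearly dependent, so
$\sum_j\lambda_jr_j=0$ for some $\lambda_j$ with
$\sum_j|\lambda_j|=1$.  We conclude with the usual diagonal dominance
argument.  Taking the inner product with $p_i$ and
using~\eqref{eq:offdiagonal} and~\eqref{eq:diagonal}, we get
$$
\frac{|\lambda_i|}{\sin\delta_i}\le\sum_{j\ne i}|\lambda_j|
=1-|\lambda_i|,
$$
so $|\lambda_i|\le F(\delta_i)$.  Summing over $i$ proves the lemma.
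\end{proof}

It remains to add these inequalities over the unit cubes of the grid.

\begin{theorem}\label{thm:grid}
The poset $[6]^3$ is not a sphere order in any dimension.
\end{theorem}

\begin{proof}
Suppose there is an embedding.  For $1\le i\le3$ and $1\le j\le5$, let
$x$ be the least element whose $i$th coordinate is $j$, and let $y$ be
the greatest element whose $i$th coordinate is $j-1$.  They are
incomparable, so $X_y-X_x=(t,v)$ with $|t|<\|v\|$.  The null vector
$V=(1,v/\|v\|)$ then satisfies
$\langle V,X_y\rangle_L<\langle V,X_x\rangle_L$.  Choosing $c$
strictly between these two numbers gives a witness $f_{ij}$ that is
positive where the $i$th coordinate is at least $j$, and negative
elsewhere.

For $1\le j,k,l\le5$, apply Lemma~\ref{lem:cube} to the unit cube with
greatest element $(j,k,l)$, using the witnesses $f_{1j}$, $f_{2k}$ and
$f_{3l}$.  There are $125$ cubes, so the sum of all the resulting
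terms $F(\delta)$ is at least $125$.

Now group these terms by witness.  Consider $f=f_{1j}$; the other two
directions are the same.  For $0\le k,l\le5$, write
$$
\phi(k,l)=\phi_f\bigl((j-1,k,l),(j,k,l)\bigr)\in(0,\pi/2).
$$
The 25 terms belonging to $f$ are
$F\bigl(\phi(k,l)-\phi(k-1,l-1)\bigr)$ for $1\le k,l\le5$.  According
to the value of $k-l$ they fall into nine diagonals, of lengths
$1,2,3,4,5,4,3,2,1$.  Along a diagonal the arguments of $F$ are
positive, and their sum telescopes to less than $\pi/2$.  Since $F$ is
increasing and concave, a diagonal of length $\ell$ contributes at
most $\ell F\bigl(\pi/(2\ell)\bigr)$.  These bounds are
$$
F(\tfrac\pi2)=0.5,\quad
2F(\tfrac\pi4)<0.83,\quad
3F(\tfrac\pi6)=1,\quad
4F(\tfrac\pi8)<1.11,\quad
5F(\tfrac\pi{10})<1.19 .
$$
So each witness contributes less than $2(0.5+0.83+1+1.11)+1.19=8.07$.
There are 15 witnesses, and $15\times8.07=121.05<125$, a
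contradiction.
\end{proof}

\section{Discussion}\label{sec:discussion}

Our results leave only one power of a chain undecided.

\begin{corollary}
Let $n\ge2$ and $k\ge1$, with $(n,k)\ne(5,3)$.  Then $[n]^k$ is a
sphere order iff $k\le2$, or $k=3$ and $n\le4$, or $n=2$ and $k\le5$.
\end{corollary}

\begin{proof}
The map $(a,b)\mapsto(a+b,a-b)$ embeds $[n]^2$ in $\MM^2$, and $[4]^3$
and $[2]^5$ are sphere orders~\cite{EZF1998}.  Each poset listed is a
subposet of one of these.  Every other power, apart from $[5]^3$,
contains $[6]^3$, $[3]^4$ or $[2]^6$.
\end{proof}

The embedding of $[n]^2$ also shows that all finite posets of order
dimension at most $2$ are sphere orders, so the order dimension in
Theorem~\ref{thm:grid} cannot be lowered.  For $[5]^3$, the count in
the proof of that theorem compares $64$ cubes with an upper bound of
about $69.2$.  It gives no contradiction, and this half of Meyer's
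conjecture remains open.  Nor do we know whether every poset with at
most 30 elements is a sphere order.

\begin{thebibliography}{9}

\bibitem{BW1989}
Graham Brightwell and Peter Winkler,
``Sphere orders'',
\textsl{Order} \textbf{6} (1989) 235--240.

\bibitem{Meyer1993}
David A. Meyer,
``Spherical containment and the Minkowski dimension of partial orders'',
\textsl{Order} \textbf{10} (1993) 227--237.

\bibitem{FFT1999}
Stefan Felsner, Peter C. Fishburn and William T. Trotter,
``Finite three dimensional partial orders which are not sphere orders'',
\textsl{Discrete Mathematics} \textbf{201} (1999) 101--132.

\bibitem{EZF1998}
Mohamed H. El-Zahar and Lobna A. Fateen,
``On sphere orders'',
\textsl{Discrete Mathematics} \textbf{185} (1998) 249--253.

\bibitem{Meyer2026}
David A. Meyer,
``The Boolean lattice $\mathcal{B}_6$ is not a sphere order'' (2026),
\texttt{arXiv:2610.02329}.

\bibitem{RXZ2026}
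Felix Rott, Zhe-Feng Xu and Matteo Zanardini,
``Lorentz meets Ptolemy'' (2026),
\texttt{arXiv:2601.21596}.

\bibitem{PPPS2013}
P\'eter P\'al Pach, Michael Pinsker, Andr\'as Pongr\'acz and Csaba
Szab\'o,
``A new operation on partially ordered sets'',
\textsl{Journal of Combinatorial Theory, Series A} \textbf{120} (2013)
1450--1462, \texttt{arXiv:1208.3504}.

\end{thebibliography}
\end{document}
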